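\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\V{\mathcal V}
\newcommand\Ms{\mathcal M_\sigma}
\newcommand\azd{\A^{\Z^d}}
\newcommand\bzd{\B^{\Z^d}}
\newcommand\dm{d_{\mathcal M}}
\newcommand\meas[1]{\widehat{\delta_{#1}}}
\newcommand\Bl{\#}
\newcommand\rt{{\triangleright}}
\newcommand\lt{{\triangleleft}}
\newcommand\pR{\mathsf R}
\newcommand\pL{\mathsf L}

\title{Limit measures of higher-dimensional cellular automata:\\ a construction without clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

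\begin{abstract}
Delacourt and Hellouin de Menibus proved that, in dimension $d\geq2$, the measures that a cellular automaton can reach in the limit from a computable Bernoulli measure are the limit-computable ones. They also realised the limit of any computable polygonal path as a set of limit measures. We give a short, self-contained proof of both statements, in which a single automaton serves all non-degenerate Bernoulli measures. This automaton keeps no record of time and does not clean its initial configuration. Blocks already present in that configuration crawl at a speed that decreases with their length, the short ones die by running into longer ones, and the survivors drop copies of a Turing machine that print the required patterns.
\end{abstract}

\bigskip

When a cellular automaton is iterated on a random configuration, its long-term statistics are described by the limit points of the successive laws. The patterns that persist were first studied through the $\mu$-limit sets of K\r{u}rka and Maass \cite{KM}, which can be computationally very complex \cite{BDS,BDPST}. Hellouin de Menibus and Sablik \cite{HS} showed that in dimension one, computability is the only restriction on the limit measure itself. Delacourt and Hellouin de Menibus treated $\mu$-limit sets in the plane \cite{DH15}, and then limit measures in every dimension $d\geq2$ \cite{DH}.

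These constructions share a mechanism that goes back to \cite{DPST} and is still in use \cite{Torma,MS}. A symbol that exists only at time $0$ starts a counter. When two counters meet they are compared and the younger wins, so that the space is gradually cleaned and synchronised. In higher dimension this is costly. The automaton of \cite{DH} grows membranes carrying three binary counters, compares them, divides the space into territories, thins these out by random contests, and copies a pattern across each territory. We know of no other proof of the higher-dimensional theorem.\bigskip

The present article proves that theorem with none of these processes. The size of a block takes over the role of its age. Size needs no certificate, since any large block is as good as any other. The automaton has three auxiliary layers: a one-dimensional rule on five letters, an erosion rule on two letters, and a Turing machine without input.

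Several ingredients come from elsewhere. The computability framework and polygonal paths are those of \cite{HS,DH}, and the slowing down of a computable sequence is used in \cite{BDPST,DH}. Computations limited by the size of their region already occur in \cite{BDS,BDPST}. Our blocks behave like the cars on a road without passing of Ben-Naim, Krapivsky and Redner \cite{BKR}, and marking a unique head by arrows that point to it is folklore. The final argument follows the idea of Matheron's dead leaves model (see \cite{BGR}). No result of these works is used in the proofs.\bigskip

Section~\ref{sec:def} fixes notation and Section~\ref{sec:comp} contains the elementary computability facts we need. The automaton is built and analysed in Section~\ref{sec:constr}. In Section~\ref{sec:results} we deduce the two main theorems of \cite{DH}, where $d\geq2$:

\begin{theorem}[Main result]\label{thm:main}
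If $\nu\in\Ms(\azd)$ is limit-computable, there are an alphabet $\B\supset\A$ and a cellular automaton $F$ on $\bzd$ such that $F^t\mu\to\nu$ for every non-degenerate Bernoulli measure $\mu$ on $\bzd$. Conversely, if $F^t\mu\to\nu$ for some cellular automaton $F$ and some computable Bernoulli measure $\mu$, then $\nu$ is limit-computable.
\end{theorem}

\begin{theorem}\label{thm:path}
For every computable sequence $(w_n)$ of cubic patterns over $\A$, there are an alphabet $\B\supset\A$ and a cellular automaton $F$ on $\bzd$ such that every non-degenerate Bernoulli measure $\mu$ on $\bzd$ satisfies
\[\V(F,\mu)=\bigcap_{N>0}\overline{\bigcup_{n\geq N}\big[\meas{w_n},\meas{w_{n+1}}\big]}.\]
\end{theorem}

We have written out two hypotheses that are implicit in \cite{DH}. The converse in Theorem~\ref{thm:main} needs $\mu$ to be computable, as the identity automaton shows, and Theorem~\ref{thm:path} needs $\mu$ to be non-degenerate, as a Dirac measure shows.

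\section{Definitions}\label{sec:def}

\subsection{Configurations and cellular automata}

Fix $d\geq2$, with canonical basis $e_1,\dots,e_d$. Elements of $\Z^d$ are \emph{sites} and elements of space-time $\Z^d\times\N$ are \emph{points}. In both, distances are taken in the supremum norm. Two sites are \emph{adjacent} if they differ by some $\pm e_j$. Logarithms are in base $2$, and $\log^*n$ is the number of times $\log$ must be applied to $n$ to reach a value at most $1$.

A \emph{cellular automaton} on a finite alphabet $\B$ is a map $F:\bzd\to\bzd$ given by a translation-invariant local rule. A \emph{cubic pattern} of side $n$ is an element $w$ of $\B^{[0,n)^d}$; a cube of lower dimension is completed by repeating it in the missing directions. We write $[w]$ for its cylinder and $w^\infty$ for its periodic repetition.

\subsection{Probability measures}

The set $\Ms(\bzd)$ of shift-invariant probability measures is compact in the weak$^*$ topology, which is given by
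\[\dm(\mu,\nu)=\sum_{j\geq1}2^{-j}\max_{u\in\B^{[0,j)^d}}\big|\mu([u])-\nu([u])\big|\leq1.\]
If $\A\subset\B$, we regard $\Ms(\azd)$ as a subset of $\Ms(\bzd)$. A \emph{Bernoulli measure} is the law of an i.i.d.\ configuration, and it is \emph{non-degenerate} if every letter has positive probability. We write $F^t\mu$ for the image of $\mu$ under $F^t$, and $\V(F,\mu)$ for the set of limit points of $(F^t\mu)_{t\in\N}$.

Let $\meas w$ be the uniform measure on the translates of $w^\infty$. These measures are dense in $\Ms(\azd)$. Indeed, given $\nu$, pave a large cube with cubic patterns $u$ of side $n$, each used in a proportion close to $\nu([u])$. Any fixed pattern then occurs with its $\nu$-frequency, up to an error $O(1/n)$.

\section{Computability}\label{sec:comp}

A measure $\nu$ is \emph{limit-computable} if there is a computable function $f$ with rational values such that $f(u,n)\to\nu([u])$ as $n\to\infty$, for every cubic pattern $u$. It is \emph{computable} if one can also require $|f(u,n)-\nu([u])|\leq2^{-n}$.

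\begin{proposition}\label{prop:comp}
\textup{(i)} If $\mu$ is computable and $F^t\mu\to\nu$, then $\nu$ is limit-computable.

\textup{(ii)} If $\nu$ is limit-computable, then $\meas{w_n}\to\nu$ for some computable sequence $(w_n)$.
\end{proposition}

\begin{proof}
(i) The set $F^{-t}([u])$ is a finite disjoint union of cylinders, which can be listed. So we can compute $F^t\mu([u])$ within $2^{-t}$ from $u$ and $t$.

(ii) We may assume $0\leq f\leq1$. By dominated convergence, the rational number
\[\sum_{j=1}^n2^{-j}\max_{u\in\A^{[0,j)^d}}\big|\meas w([u])-f(u,n)\big|\]
tends to $\dm(\meas w,\nu)$ as $n\to\infty$, uniformly in $w$. Let $w_n$ minimise it among the patterns of side at most $n+1$, and use density.
\end{proof}

Call a sequence $(w_n)$ of cubic patterns \emph{slow} if $w_n$ has side at most $n+1$, $w_n$ is computable in time polynomial in $n$, and $\dm(\meas{w_n},\meas{w_{n+1}})\to0$.

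\begin{proposition}\label{prop:slow}
For every computable sequence $(w_n)$ there is a slow sequence $(w'_n)$ such that the set of limit points of $(\meas{w'_n})$ is $\bigcap_N\overline{\bigcup_{n\geq N}[\meas{w_n},\meas{w_{n+1}}]}$.
\end{proposition}

\begin{proof}
For $0\leq i<n$, search for a pattern whose measure is at distance less than $1/n$ from $(1-\frac in)\meas{w_n}+\frac in\meas{w_{n+1}}$. The search succeeds by density. List the results in lexicographic order of $(n,i)$. This gives a computable sequence with the required limit points, in which the distance between consecutive measures tends to $0$.

Now run a machine that writes out this list, and let $w'_n$ be the last pattern completed within $n$ steps, or a fixed pattern of side $1$ if there is none. Apart from an initial segment, this only repeats each term finitely many times, and $(w'_n)$ is slow.
\end{proof}

\section{Construction}\label{sec:constr}

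Both theorems will follow from the next statement.

\begin{theorem}\label{thm:core}
For every slow sequence $(w_n)$ over $\A$, there are an alphabet $\B\supset\A$ and a cellular automaton $F$ on $\bzd$ such that every non-degenerate Bernoulli measure $\mu$ on $\bzd$ satisfies
\[\dm\big(F^t\mu,\meas{w_{\log^*t}}\big)\xrightarrow[t\to\infty]{}0.\]
\end{theorem}

\subsection{Sketch of the construction}

The alphabet $\B$ is the product of four layers.
\begin{itemize}
\item The \emph{worm layer} consists of independent one-dimensional rows. Blocks called worms crawl along each row, and the short ones die out. Each forward move of a worm is marked by an event called a \emph{launch}.
\item The \emph{wake layer} has two letters, \emph{wet} and \emph{dry}. Each launch comes with a wet region, which evaporates in a time proportional to the size of the worm.
\item The \emph{machine layer} is blank at dry sites. Each launch starts in it a Turing machine, always the same, which runs until it is left on a dry site.
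\item The \emph{main layer} has alphabet $\A$. It changes only where a machine prints on it.
\end{itemize}
We identify $a\in\A$ with the letter that has $a$ in the main layer, is dry, and is blank in the other two layers.

Each launch thus lays a finite piece of one fixed pattern, its \emph{leaf}, on the main layer. Launches become rare, so they cease to disturb each other. They remain frequent enough for their leaves to cover the space again and again, and only large worms are left to make them. At a late time, a typical window therefore shows the interior of a single large leaf.

Below, $p>0$ is the smallest probability that $\mu$ gives to a letter. Constants may depend on $d$, $p$ and $(w_n)$. The automaton does not depend on $p$.

\subsection{Worms: life on a line}

\subsubsection{Crawling}

The worm layer uses a blank $\Bl$, two body letters $\rt,\lt$ and two pulses $\pR,\pL$. A non-empty word is \emph{admissible} if it has the form $\rt^i\pR\lt^j$, $\rt^i\pL\lt^j$, $\rt^i$ or $\lt^j$. A word without blanks is admissible exactly when all its factors of length two are. A \emph{run} is a maximal interval of non-blank sites; its left end is its \emph{rear} and its right end its \emph{front}.

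We define a one-dimensional automaton $\Phi$ in two phases. First, whenever two consecutive non-blank letters form a non-admissible word, the left one is erased. All runs are then admissible. Second, each run is rewritten by the one rule below that applies to it:
\[
\begin{array}{llll}
\pR\lt\to\rt\pR, &\quad \pR\Bl\Bl\to\rt\pL\Bl, &\quad \rt\pL\to\pL\lt, &\quad \Bl\pL\lt\to\Bl\Bl\pR,\\[3pt]
\pR\Bl x\to\Bl\Bl x\ \ (x\neq\Bl), &\quad \rt\Bl\to\Bl\Bl, &\quad \Bl\lt\to\Bl\Bl, &\quad \Bl\pL\Bl\to\Bl\Bl\Bl.
\end{array}
\]
A letter that a rule leaves unchanged is only context. The rules keep runs admissible and separated by blanks, so the first phase has an effect only at time $0$. By \emph{initial runs} we mean the runs left by that phase.

A \emph{worm of size $\ell\geq1$} is a run that spells one of the $2\ell+1$ words of the cycle
\[\pR\lt^{\ell-1}\to\dots\to\rt^{\ell-1}\pR\to\rt^{\ell}\pL\to\dots\to\pL\lt^{\ell}\to\pR\lt^{\ell-1}.\]
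The front advances when $\pR$ turns into $\pL$, and the rear when $\pL$ turns into $\pR$ (Figure~\ref{fig:worm}). The cycle is interrupted only by the rule $\pR\Bl x\to\Bl\Bl x$, and we then say that the worm is \emph{blocked}. All other runs are \emph{debris}, and lose one letter at each step. A \emph{launch of size $\ell$} is an occurrence of the worm $\pL\lt^\ell$, and it is located at the first $\lt$ of this word.

\begin{figure}[ht]
\[
\begin{array}{r|cccccl}
0&\pR&\lt&\lt&\Bl&\Bl\\
1&\rt&\pR&\lt&\Bl&\Bl\\
2&\rt&\rt&\pR&\Bl&\Bl\\
3&\rt&\rt&\rt&\pL&\Bl\\
4&\rt&\rt&\pL&\lt&\Bl\\
5&\rt&\pL&\lt&\lt&\Bl\\
6&\pL&\lt&\lt&\lt&\Bl&\quad\text{launch}\\
7&\Bl&\pR&\lt&\lt&\Bl\\
8&\Bl&\rt&\pR&\lt&\Bl\\
9&\Bl&\rt&\rt&\pR&\Bl
\end{array}
\]
\caption{A worm of size $3$. The letters $\lt$ at times $4$ to $8$ form the triangle of the launch.}\label{fig:worm}
\end{figure}

A blocked worm vanishes before its rear would have moved again. The following fact is then immediate from the rules.

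\begin{fact}\label{fact:move}
Runs never split, merge or overtake each other, and no site passes from one run to another in a single step. If an initial run is a worm of size at most $\ell$, or debris of length at most $\ell$, then at time $\theta$ it has vanished or its rear has advanced by at least $\lfloor\theta/(2\ell+1)\rfloor$.
\end{fact}

\subsubsection{Survival of the slowest}

In the next two lemmas the initial letters are i.i.d., each of the five having probability at least $p$. The first lemma finds a worm that is longer than everything ahead of it over a long distance.

\begin{lemma}\label{lem:leader}
There is $c>0$ such that, for every large integer $J$, there are a size $\ell\in[c\log J,c^{-1}\log J]$ and an event of probability at least $c$ with the following properties. The event depends only on the initial letters in $[0,3J)$. When it occurs, some worm of size $\ell$ stays in $[0,3J)$ and is not blocked during the first $J(2\ell+1)$ steps.
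\end{lemma}

\begin{proof}
Let $a_\ell$ be the probability that $\ell$ given consecutive sites carry an admissible word. Every admissible word extends to a longer one, so $a_{\ell+1}\geq pa_\ell$; also $p^\ell\leq a_\ell\leq(1-p)^\ell$. Let $\ell$ be the least integer with $a_\ell\leq1/(2J)$. Then $a_\ell\geq p/(2J)$, and $\ell$ is of order $\log J$.

Changing at most one letter turns any admissible word into a word $\rt^i\pR\lt^j$, and this can be done by a map that is at most four-to-one. So the words $\rt^i\pR\lt^j$ of length $\ell$ have total probability at least $pa_\ell/4$.

For $0\leq x<J$, put $f=x+\ell$ and let $E_x$ be the event that
\begin{itemize}
\item the sites $x,\dots,f+2$ carry a word $\Bl\,\rt^i\pR\lt^j\,\Bl\Bl$ with $i+j+1=\ell$, and
\item no admissible word of length $\ell$ starts in $[f+3,f+J+2]$.
\end{itemize}
The two conditions are independent, so $E_x$ has probability at least
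\[p^3\cdot\frac{pa_\ell}4\cdot(1-Ja_\ell)\geq\frac{p^5}{16J}.\]
The events $E_x$ are disjoint: for $x<x'<J$, the worm required by $E_{x'}$ would either meet a blank required by $E_x$, or start in the range that $E_x$ forbids. Their union thus has probability at least $p^5/16$, and for large $J$ it depends only on $[0,3J)$.

Suppose that $E_x$ occurs, and let $1\leq n\leq J$. The $n$-th attempt of the worm to advance its front takes place at a time at least $(n-1)(2\ell+1)$, and succeeds if the sites $f+n$ and $f+n+1$ are blank. The initial runs that start in $[f+3,f+J+2]$ are shorter than $\ell$. By Fact~\ref{fact:move}, those that remain have their rear at $f+n+2$ or beyond by that time. The runs that start further right never come back. So the first $J$ attempts succeed, and the front stays at or before $f+J<3J$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $t$ be large and $k=\lfloor(\log t)^{1/3}\rfloor$. The probability that a worm of size at most $k$ starts with its rear at $0$ and has not vanished by time $\sqrt t/2$ is at most $t^{-2}$.
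\end{lemma}

\begin{proof}
Put $x_0=\lceil t^{1/4}\rceil$ and $x_{i+1}=x_i+3\lfloor x_i/k\rfloor$, and consider the intervals $[x_i,x_{i+1})$ with $x_i\leq t^{1/3}$. Since $x_{i+1}\leq(1+3/k)x_i$, their number is at least a constant times $k\log t$. Apply Lemma~\ref{lem:leader} to each of them, with $J=\lfloor x_i/k\rfloor$. The resulting events are independent, so the probability that none occurs is less than $t^{-2}$ for large $t$.

If the $i$-th event occurs, a worm stays in $[x_i,x_{i+1})$ for a time at least a constant times $(x_i/k)\log t\geq k^2x_i$. This exceeds $\theta=2x_i(2k+1)$, and $\theta\leq\sqrt t/2$. If the small worm had not vanished at time $\theta$, its rear would be at $2x_i\geq x_{i+1}$ or beyond, by Fact~\ref{fact:move}. It would have overtaken the other worm, which is impossible.
\end{proof}

\subsection{Wakes: from the line to the space}

\paragraph{Drifting rows.} At each step, $F$ applies $\Phi$ to the worm layer of every line parallel to $e_1$, and then translates the whole worm layer by $-e_2$. These moving lines are the \emph{rows}. Under $\mu$ they evolve independently.

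Because of the drift, the first two coordinates of $\Z^d$ receive the space-time diagram of each row. Consider a launch of size $\ell$ at a point $(z,\tau)$ with $\tau\geq\ell$. The letters $\lt$ of its worm, at times within $\ell-1$ of $\tau$, occupy the \emph{triangle}
\[\big\{(z+v,\ \tau-v_2)\ :\ |v_2|\leq v_1<\ell,\ \ v_j=0\text{ for }j\geq3\big\}.\]
Its projection on the first two spatial coordinates is the \emph{footprint} of the launch.

\begin{fact}\label{fact:foot}
The footprints of two launches of the same row are disjoint and not adjacent.
\end{fact}

Indeed, two letters $\lt$ that are adjacent in the diagram of a row belong to the same run. Successive triangles of one worm are separated by the words $\rt^{\ell-1}\pR$ and $\rt^\ell\pL$, which contain no $\lt$.

\paragraph{Spreading and drying.} Let $U=\{0\}^2\times\{-1,0,1\}^{d-2}$. Call a site $y$ an \emph{end} if $y$ carries $\lt$ and $y+e_1$ does not, or if $y$ is wet and $y+e_1$ is dry. The rule of the wake layer is:
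\begin{quote}
\emph{A site $x$ is wet at the next step if and only if $x+U$ contains a $\lt$ or a wet site, and contains no end.}
\end{quote}
So a segment of letters $\lt$ leaves a trace that widens in the directions $e_3,\dots,e_d$ while it loses one site at the front at each step. Accordingly, we define the \emph{wake} of the launch above to be
\[\big\{(z+v,\ \tau-v_2+q)\ :\ q\geq1,\ \ |v_2|\leq v_1<\ell-q,\ \ |v_j|\leq q\text{ for }j\geq3\big\}.\]
Taking $q=0$ instead gives the triangle. Both sets lie within distance $\ell-1$ of $(z,\tau)$, and project into the footprint.

Say that a configuration is \emph{$\Lambda$-tame} if no $\Lambda$ consecutive sites in direction $e_1$ are all wet, or all non-blank in the worm layer. All its worms then have size less than $\Lambda$.

\begin{lemma}\label{lem:origin}
Start from a $\Lambda$-tame configuration. At every time $\theta\geq3\Lambda$:
\begin{enumerate}
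\item[\textup{(i)}] each non-blank point of the worm layer is within distance $2\Lambda$ of a launch;
\item[\textup{(ii)}] each $\lt$ lies in the triangle of a launch, and each wet point lies in the wake of a launch.
\end{enumerate}
\end{lemma}

\begin{proof}
A run cannot last $2\Lambda$ steps without a launch, which gives (i). From time $2\Lambda$ on, the initial debris is gone and later debris contains no $\lt$. So each $\lt$ is then in a worm, and in a triangle.

Suppose that $x,\dots,x+ne_1$ are wet at some time $\theta\geq1$. At time $\theta-1$, some $y\in x+U$ carries $\lt$ or is wet, and none of $y,\dots,y+ne_1$ is an end. Hence $y,\dots,y+(n+1)e_1$ all carry $\lt$, or are all wet.

Iterate this from a wet point $(x,\theta)$ with $\theta\geq3\Lambda$. Tameness prevents us from reaching time $0$ through wet sites only. So there are $q\geq1$ and a site $y$, within distance $q$ of $x$ and with the same first two coordinates, such that $y,\dots,y+qe_1$ all carry $\lt$ at time $\theta-q$. Then $q<\Lambda$, so these letters lie in a triangle. By definition, $(x,\theta)$ is in the corresponding wake.
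\end{proof}

\subsection{Leaves: printing until the ground dries}

\paragraph{One machine.} Consider the cone $C=\{v\in\Z^d:0\leq v_j\leq v_1\text{ for all }j\}$, the pyramids $C_m=\{v\in C:v_1<m\}$, and the infinite pattern
\[P(v)=\big(w_{\log^*v_1}^\infty\big)_v\qquad(v\in C).\]
Let $M$ be a Turing machine with a $d$-dimensional tape, whose head stays put or moves to an adjacent site at each step. Some of its transitions also \emph{print} a letter of $\A$ at the site of the head, on a separate layer that is never read. We require that, started at the origin on a blank tape, $M$ never leaves $C$ and prints $P(v)$ once at each $v\in C$, in order of increasing $v_1$. We also require that it completes $C_m$ in time polynomial in $m$.

Such a machine exists because $(w_n)$ is slow. It computes the next $v$ and $P(v)$ on the half-axis $\N e_1$. It then lays a path of marks from the origin to $v$, along $e_1$, then $e_2$, and so on, adding one mark per round trip. Finally it prints, and erases the path on its way back.

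In the machine layer, each site holds a tape symbol of $M$ and possibly a head in some state. One step of $F$ does the following, in this order.
\begin{enumerate}
\item Every head performs one transition, printing on the main layer if required. Heads that land on the same site vanish.
\item A head in the initial state is placed at every site where a launch has just occurred, that is, at the $\lt$ of each word $\Bl\pL\lt$ of the old worm layer.
\item The machine layer is made blank at every site that is now dry.
\end{enumerate}
This completes the definition of $F$.

\paragraph{An undisturbed launch.} Let $h(n)$ be the position of the head of $M$ after $n$ steps. For $\ell\geq2$, let $n_\ell$ be the least $n$ such that $h_1(n)+h_2(n)+n\geq\ell-1$. Then $(\ell-1)/2\leq n_\ell<\ell$. The \emph{leaf} $D_\ell$ is the set of sites printed during the first $n_\ell$ steps. For some constant $\gamma>0$ and all large $\ell$, we have
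\begin{equation}\label{eq:leaf}
|D_\ell|\leq\ell,\qquad D_\ell\subset C_\ell,\qquad C_m\subset D_\ell\subset C_{m+1}\ \text{ for some }m\geq\ell^\gamma.
\end{equation}
In particular, for a launch at the site $z$, the set $z+D_\ell$ projects into the footprint. Call a launch \emph{isolated} if all launches within distance $3\Lambda$ of it belong to its own row.

\begin{lemma}\label{lem:isolated}
Start from a $\Lambda$-tame configuration, and consider an isolated launch of size $\ell\geq2$ at $(z,\tau)$, with $\tau\geq5\Lambda$. The heads in its wake print $P(v)$ at $z+v$ for each $v\in D_\ell$, between times $\tau$ and $\tau+\Lambda$, and print nothing else.
\end{lemma}

\begin{proof}
Consider the points within distance $\Lambda$ of $(z,\tau)$ whose projection is in the footprint or adjacent to it. By Lemma~\ref{lem:origin}, isolation and Fact~\ref{fact:foot},
\begin{equation}\tag{$*$}
\text{among these points, each $\lt$ is in our triangle and each wet point is in our wake.}
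\end{equation}

We show by induction on $q$ that the whole wake is wet. Take a point of the wake, with parameters $v$ and $q$. One step earlier, $z+v+U$ contains a point with parameter $q-1$, which carries $\lt$ if $q=1$ and is wet otherwise. By $(*)$, every $\lt$ or wet point in $z+v+U$ at that time is of this kind. None of them is an end, because $v_1+1<\ell-(q-1)$. So our point is wet.

The machine layer is blank at dry points. By $(*)$, no head or tape symbol can therefore enter the wake from outside, and the only head created in the wake is the one at $(z,\tau+1)$. Let $v=h(n')$ and $n\geq n'$. Then $v\in C$ and $|v_j|\leq n$ for all $j$, so $(z+v,\tau+1+n)$ is in the wake exactly when
\[v_1+v_2+n<\ell-1.\]
If this inequality holds for $n$, it holds for all smaller values. Hence, before step $n_\ell$, the head is on a wet site which has stayed wet since the head first visited it. The machine thus runs exactly as $M$ does. After $n_\ell$ steps the head is outside the wake. It is then on a dry site by $(*)$, and is erased.
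\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}

Let $t$ be large, and put
\[\Lambda=\lceil(\log t)^2\rceil,\qquad k=\lfloor(\log t)^{1/3}\rfloor,\qquad N=\lceil\log\log t\rceil,\qquad W=[0,N)^d.\]
Any fixed power of $N$ is negligible compared with $k^\gamma$, and $(1-p)^k$ times any fixed power of $\Lambda$ tends to $0$. A size $\ell$, or a launch of that size, is \emph{regular} if $k<\ell<\Lambda$. We shall prove that, with probability tending to $1$, the window $W$ shows at time $t$ the interior of a single leaf.

\paragraph{Placing a leaf.} A launch of size $\ell$ at the site $z$ \emph{touches} $W$ if $z+D_\ell$ meets $W$. It \emph{covers} $W$ if $W-z\subset D_\ell$ and if, for $v\in W-z$, we have $v_1\geq N$ and $\log^*v_1$ is constant. Let $g_\ell$ be the number of sites $z$ from which it covers $W$, and $b_\ell$ the number from which it touches $W$ without covering it.

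Let $\ell$ be regular and $m$ as in \eqref{eq:leaf}. The function $\log^*$ jumps at most twice on $[N,t]$. A site is counted in $b_\ell$ only if $W-z$ meets $C_{m+1}$ and lies within distance $O(N)$ of one of boundedly many hyperplanes: the faces of $C_m$, the hyperplane $v_1=N$, and those at which $\log^*v_1$ jumps. So $b_\ell=O(Nm^{d-1})$, whereas $g_\ell+b_\ell\geq|C_m|\geq m^d/d$. Since $m\geq k^\gamma$, we obtain, uniformly over regular sizes,
\begin{equation}\label{eq:gb}
g_\ell\leq\Lambda,\qquad g_\ell/N\to\infty,\qquad Nb_\ell/g_\ell\to0.
\end{equation}

\paragraph{Counting launches.} Let $\lambda_\ell(\tau)$ be the probability of a launch of size $\ell$ at $(0,\tau)$. The trajectory of an unblocked worm is determined by its initial word and position. By shift invariance, $\lambda_\ell(\tau)$ is therefore also the probability that a worm of size $\ell$ starts with its rear at $0$ and makes a launch at time $\tau$. This gives three estimates:
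\begin{align}
&\textstyle\sum_{\ell>k}\lambda_\ell(\tau)\leq(1-p)^k&&\text{for all }\tau\geq1,\label{eq:rare}\\
&\textstyle\sum_{\ell\leq k}\lambda_\ell(\tau)\leq t^{-2}&&\text{for }\tau\geq\sqrt t/2,\label{eq:small}\\
&\textstyle\sum_{\sqrt t\leq\tau\leq t}\ \sum_{\ell\text{ regular}}\lambda_\ell(\tau)\geq c/6.\label{eq:many}
\end{align}
The first holds because such a worm requires $k$ given sites to be non-blank, and the second is Lemma~\ref{lem:small}. For the third, apply Lemma~\ref{lem:leader} with $J=2\lceil\sqrt t\rceil$. The size $\ell$ it provides is regular. With probability at least $c/(3J)$, a worm of that size starts at $0$ and completes $J$ cycles. The last $J/2$ of its $J$ launches then occur between $\sqrt t$ and $t$.

Let $s\leq t$ be the largest integer such that
\[G=\sum_{\tau=s}^t\ \sum_{\ell\text{ regular}}g_\ell\,\lambda_\ell(\tau)\geq N.\]
Thus $G$ is the expected number of regular launches that cover $W$ during $[s,t]$. By \eqref{eq:gb} and \eqref{eq:many}, $s$ exists and $s\geq\sqrt t$. By \eqref{eq:gb} and \eqref{eq:rare}, each $\tau$ contributes at most $1$, so $G\leq N+1$.

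\paragraph{Five likely events.} Call a launch \emph{near} if its site is within distance $5\Lambda$ of the origin and its time is in $[s-5\Lambda,t+5\Lambda]$. By \eqref{eq:rare}, the expected number of regular near launches during any $10\Lambda+1$ consecutive instants is at most
\[\varepsilon=(10\Lambda+1)^{d+1}(1-p)^k.\]
Each of the following events has probability tending to $1$.
\begin{enumerate}
\item[(a)] \emph{The initial configuration is $\Lambda$-tame inside $[-t^2,t^2]^d$, and all near launches have size greater than $k$.}

By a union bound and \eqref{eq:small}, this fails with probability $O\big(t^{2d}(1-p)^\Lambda+\Lambda^d/t\big)$.

\item[(b)] \emph{No regular near launch occurs at or after time $t-5\Lambda$.}

This fails with probability at most $\varepsilon$.

\item[(c)] \emph{No two regular near launches of different rows occur within $5\Lambda$ steps of each other.}

Since $g_\ell\geq1$, the expected number of regular near launches is at most $(10\Lambda+1)^dG+2\varepsilon$. Rows are independent, so the expected number of such pairs is at most $\varepsilon$ times this quantity, which tends to $0$.

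\item[(d)] \emph{Some regular launch covers $W$ during $[s,t]$.}

By Fact~\ref{fact:foot}, each row makes at most one such launch. The events that the various rows make one are independent, and their probabilities add up to $G$. So (d) fails with probability at most $e^{-G}\leq e^{-N}$.

\item[(e)] \emph{Every regular launch that touches $W$ during $[s,t]$ covers it.}

The expected number of exceptions is at most $G\max_\ell(b_\ell/g_\ell)$, which tends to $0$ by \eqref{eq:gb}.
\end{enumerate}

\paragraph{The last leaf.} Assume (a)--(e). Erasing the auxiliary layers outside $[-t^2,t^2]^d$ changes nothing within distance $10\Lambda$ of the origin up to time $2t$, since $F$ has finite radius. So we may assume that the initial configuration is $\Lambda$-tame. All near launches are then regular.

By Lemma~\ref{lem:origin} and (b), at time $t$ every site of $W$ is dry and is blank in the worm layer. It is then also blank in the machine layer.

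By (c), every launch within distance $2\Lambda$ of the origin at a time in $[s-\Lambda,t+\Lambda]$ is isolated. This includes the launches that touch $W$ during $[s,t]$, and those whose wake meets $W\times[s,t]$. Heads stand only on wet points. So, by Lemmas~\ref{lem:origin} and~\ref{lem:isolated}, everything printed in $W$ during $[s,t]$ is part of the leaf of such a launch.

Consider a last launch that touches $W$ during $[s,t]$, at a point $(z,\tau)$. It exists by (d), it covers $W$ by (e), and its leaf is completely printed before time $t$ by (b). Suppose that another launch prints in $W$ between times $\tau$ and $t$. It touches $W$, so it occurs during $[\tau-\Lambda,\tau]$. By (c) it belongs to the same row. But then the two footprints meet, contrary to Fact~\ref{fact:foot}.

Hence at time $t$ the window carries the restriction of $P$ to $W-z$. By the definition of covering, this is a piece of a translate of $w_n^\infty$, where $n=\log^*v_1$ for some $v_1\in[N,t]$. In particular,
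\[\log^*t-2\leq n\leq\log^*t.\]

\paragraph{Conclusion.} Fix a cubic pattern $u$ over $\B$, of side $j$. Let $\varphi$ be the proportion of the positions in $[0,N-j]^d$ at which $u$ occurs at time $t$. By shift invariance, the expectation of $\varphi$ is $F^t\mu([u])$. The side of $w_n$ is at most $\log^*t+1=o(N)$, and the sequence $(w_n)$ is slow. So, uniformly on the event (a)--(e),
\[\varphi=\meas{w_n}([u])+o(1)=\meas{w_{\log^*t}}([u])+o(1).\]
This event has probability tending to $1$, and $0\leq\varphi\leq1$. Therefore $F^t\mu([u])-\meas{w_{\log^*t}}([u])\to0$ for every $u$, which proves Theorem~\ref{thm:core}.\qed

\section{Statement of the results}\label{sec:results}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Apply Theorem~\ref{thm:core} to the slow sequence $(w'_n)$ of Proposition~\ref{prop:slow}. The function $\log^*$ is non-decreasing and takes every integer value. So $(F^t\mu)$ and $(\meas{w'_n})$ have the same limit points.
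\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\nu$ is limit-computable, Proposition~\ref{prop:comp}(ii) gives a computable sequence with $\meas{w_n}\to\nu$. The segments $[\meas{w_n},\meas{w_{n+1}}]$ shrink to $\nu$, so Theorem~\ref{thm:path} gives $\V(F,\mu)=\{\nu\}$. By compactness, $F^t\mu\to\nu$. The converse is Proposition~\ref{prop:comp}(i).
\end{proof}

\begin{corollary}
In Theorem~\ref{thm:path}, the automaton can be chosen so that the Ces\`aro means $\frac1t\sum_{\tau<t}F^\tau\mu$ also have $\V(F,\mu)$ as their set of limit points.
\end{corollary}

\begin{proof}
For $\log t\leq\tau\leq t$, the numbers $\log^*\tau$ and $\log^*t$ differ by at most $1$. By Theorem~\ref{thm:core} and slowness, the distance between the $t$-th mean and $F^t\mu$ tends to $0$.
\end{proof}

In \cite{DH}, the realisation of all non-empty $\Pi_2$-computable compact connected sets of measures is obtained by combining Theorem~\ref{thm:path} with a description of these sets as limits of computable polygonal paths. That description does not involve the automaton, so the deduction applies unchanged to the one built here.

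\section{Open questions}

The proof uses the second dimension in an essential way: the drift along $e_2$ lets many independent rows pass over the same window. It does not give the one-dimensional theorem of \cite{HS}, and we do not know whether clocks can be avoided as simply in that case. Nor does our automaton give the refinement in \cite{DH} where the Ces\`aro means accumulate on a prescribed smaller set, since its two limit sets always coincide.

The extension to more general initial measures, raised in \cite{DH}, is not settled here. The deterministic Lemmas~\ref{lem:origin} and~\ref{lem:isolated} do not involve the measure. The question for the present automaton is thus whether the estimates on worms and launches survive when independence is replaced by mixing.

\begin{thebibliography}{99}

\bibitem{BKR} E.~Ben-Naim, P.~L.~Krapivsky and S.~Redner. Kinetics of clustering in traffic flows. \emph{Phys. Rev. E} 50 (1994). arXiv:cond-mat/9402054.

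\bibitem{BGR} C.~Bordenave, Y.~Gousseau and F.~Roueff. The dead leaves model: a general tessellation modeling occlusion. \emph{Adv. in Appl. Probab.} 38 (2006), 31--46.

\bibitem{BDPST} L.~Boyer, M.~Delacourt, V.~Poupet, M.~Sablik and G.~Theyssier. $\mu$-limit sets of cellular automata from a computational complexity perspective. \emph{J. Comput. System Sci.} 81 (2015). arXiv:1309.6730.

\bibitem{BDS} L.~Boyer, M.~Delacourt and M.~Sablik. Construction of $\mu$-limit sets. \emph{Journ\'ees Automates Cellulaires} (2010). arXiv:1012.1333.

\bibitem{DH15} M.~Delacourt and B.~Hellouin de Menibus. Construction of $\mu$-limit sets of two-dimensional cellular automata. \emph{STACS 2015}, LIPIcs 30, 262--274.

\bibitem{DH} M.~Delacourt and B.~Hellouin de Menibus. Characterisation of limit measures of higher-dimensional cellular automata. \emph{Theory Comput. Syst.} 61 (2017). arXiv:1512.03696.

\bibitem{DPST} M.~Delacourt, V.~Poupet, M.~Sablik and G.~Theyssier. Directional dynamics along arbitrary curves in cellular automata. \emph{Theoret. Comput. Sci.} 412 (2011).

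\bibitem{HS} B.~Hellouin de Menibus and M.~Sablik. Characterisation of sets of limit measures of a cellular automaton iterated on a random configuration. \emph{Ergodic Theory Dynam. Systems} 38 (2018). arXiv:1301.1998.

\bibitem{KM} P.~K\r{u}rka and A.~Maass. Limit sets of cellular automata associated to probability measures. \emph{J. Stat. Phys.} 100 (2000).

\bibitem{MS} H.~Marsan and M.~Sablik. Characterization of the set of zero-noise limits measures of perturbed cellular automata. arXiv:2412.04672 (2024).

\bibitem{Torma} I.~T\"orm\"a. Generically nilpotent cellular automata. arXiv:2108.12925 (2021).

\end{thebibliography}

\end{document}
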